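\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[A Quadratic Identity for Szeg\H{o} Cocycles]{A Quadratic Identity for
Szeg\H{o} Cocycles, with Applications to Random CMV Matrices and the Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik, Fillman, Lukic, and Yessen proved that products of Szeg\H{o} matrices
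with coefficients in $[a,1)$ grow exponentially when the spectral parameter lies
in an explicit arc around $1$. We deduce their theorem in a few lines from one
quadratic identity. The argument requires only that the coefficients have real
part at least $a$, and it gives the optimal rate of growth. We also give direct
proofs of their two applications: the formula for the almost sure spectrum of CMV
matrices with non-negative random coefficients, and the absence of Lee-Yang zeros
near $1$ for ferromagnetic Ising chains with bounded couplings.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

This note concerns a theorem of Damanik, Fillman, Lukic, and Yessen \cite{DFLY}
on products of $2\times 2$ matrices, and the two problems that motivated it. One
comes from spectral theory and the other from statistical mechanics. We recall
the problems first.

For $\alpha$ in the open unit disk $\D$, write $\rho=(1-|\alpha|^2)^{1/2}$ and
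\begin{equation}\label{e.matrices}
A(\alpha,z)=\frac1\rho\begin{pmatrix} z&-\bar\alpha\\ -\alpha z&1\end{pmatrix},
\qquad
\Theta(\alpha)=\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix}.
\end{equation}
The first matrix has determinant $z$ and performs one step of the Szeg\H{o}
recursion for orthogonal polynomials on the unit circle. The second is unitary.
A sequence $\omega\in\D^\Z$ of Verblunsky coefficients determines the extended
CMV matrix
\[
\E_\omega=\LL\MM,\qquad
\LL=\bigoplus_{n\text{ even}}\Theta(\omega_n),\qquad
\MM=\bigoplus_{n\text{ odd}}\Theta(\omega_n),
\]
where $\Theta(\omega_n)$ acts on the coordinates $n,n+1$ of $\ell^2(\Z)$. See
\cite{CMV03,S05,S05b} for background. The first problem is to find the spectrum
of this unitary operator when the $\omega_n$ are independent with common law
$\nu$. For non-negative coefficients the answer is as follows.

\begin{theorem}[{\cite[Theorem~1.1]{DFLY}}]\label{t.introspec}
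Let $\nu$ be a probability measure on $\D$ carried by $[0,1)$, and let
$a=\min\supp\nu$. For $\nu^\Z$-almost every $\omega$,
\[
\sigma(\E_\omega)=\{e^{i\theta}: 2\arcsin a\le|\theta|\le\pi\}.
\]
\end{theorem}

\bigskip

The second problem concerns a ring of $N$ Ising spins with couplings $J_j>0$, at
temperature $\tau>0$ and in a complex field $H$. With $k_B$ denoting Boltzmann's
constant and $\sigma_{N+1}=\sigma_1$, the partition function is
\[
Z^{(N)}_\tau=\sum_{\sigma\in\{\pm1\}^N}
\exp\Big(\frac1{k_B\tau}\sum_{j=1}^N(J_j\sigma_j\sigma_{j+1}+H\sigma_j)\Big).
\]
In the variable $h=e^{2H/k_B\tau}$, this is $h^{-N/2}$ times a polynomial. In the
theory of Lee and Yang \cite{LY}, a phase transition requires the zeros to
approach $h=1$ as $N\to\infty$. For bounded couplings they do not.

\begin{theorem}[{\cite[Theorems~1.2 and 4.1]{DFLY}}]\label{t.introising}
Suppose $J=\sup_jJ_j<\infty$, and let $a=e^{-2J/k_B\tau}$. Then none of the
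functions $Z^{(N)}_\tau$, $N\ge1$, vanishes in the disk $|h-1|<2a$.
\end{theorem}

\bigskip

Both results are derived in \cite{DFLY} from the main theorem of that paper,
\cite[Theorem~2.3]{DFLY}. It says that if $0<a<1$, $|z|=1$, and $|z-1|<2a$, then
$\|A(\alpha_n,z)\cdots A(\alpha_1,z)\|$ grows exponentially in $n$, uniformly over
all choices of $\alpha_j\in[a,1)$. The proof there conjugates the factors to real
matrices and selects a cone. It shows that the cone is invariant, using the
monotonicity in $\alpha$ of an auxiliary function and a series of rearranged
inequalities, and then proves expansion inside the cone by a second estimate.

In Section~\ref{s.growth} we replace all of these steps by one identity and the
triangle inequality. The identity results from multiplying the Szeg\H{o} recursion
by its inverse. Its virtue is that $\rho$ drops out and $\alpha$ enters linearly,
so that a lower bound on $\Re\alpha$ can simply be substituted. We obtain
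\[
\|A(\alpha_n,z)\cdots A(\alpha_1,z)\|\ge\lambda^n
\qquad\text{whenever }\Re\alpha_1,\dots,\Re\alpha_n\ge a,
\]
where $\lambda>1$ may be taken to be the spectral radius of $A(a,z)$. Thus the
shorter proof also covers complex coefficients and gives the best rate. (The rate
has to depend on $z$; see Remark~\ref{r.quantifiers}.) Sections~\ref{s.cmv} and
\ref{s.ising} prove Theorems~\ref{t.introspec} and \ref{t.introising}, without
the Geronimo--Johnson theorem \cite{GJ} and without assuming the Lee-Yang circle
theorem. The results of \cite{DFLY} on periodic approximation and gap labeling do
not rest on the growth theorem, and we do not revisit them.

Several ingredients are due to others. Proving hyperbolicity by means of an
indefinite quadratic form that increases along orbits is a classical method; see
Lewowicz \cite{Lew} and Wojtkowski \cite{Woj}. The Szeg\H{o} recursion and its
inverse are standard \cite[Section~1.5]{S05}. Cantero, Moral, and Vel\'azquez
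\cite[Section~3]{CMV06} locate gaps in the essential spectrum by estimating the
blocks of $\LL$ and $\MM$, and linear combinations of $\LL$ and $\MM$ are studied
as Jacobi matrices in \cite{DVZ}. Lemma~\ref{l.gap} below is an argument of this
kind. Another approach to gaps, through chain sequences, is developed in
\cite{MRV}. The link between the Ising chain and Szeg\H{o} matrices comes from
\cite{DMY}, and the idea of excluding a zero by repeating the couplings
periodically comes from \cite{DFLY}. What we contribute is the proof in
Section~\ref{s.growth} and the sharp bound it yields.

\section{Exponential Growth for Coefficients with Positive Real Part}
\label{s.growth}

\begin{defi}
For $a\in[0,1)$, let
\[
R_a=\{z\in\partial\D:|z-1|<2a\}=\{e^{i\theta}:|\theta|<2\arcsin a\}.
\]
\end{defi}

Let $z=w^2\in\partial\D$. Since $\bar w=w^{-1}$, we read off from
\eqref{e.matrices} that for $u\in\C$,
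\begin{equation}\label{e.step}
A(\alpha,z)\begin{pmatrix}u\\-\bar u\end{pmatrix}
=w\begin{pmatrix}v\\-\bar v\end{pmatrix},
\qquad\text{where}\quad \rho v=wu+\bar\alpha\,\overline{wu}.
\end{equation}

\begin{lemma}\label{l.identity}
The numbers $u$ and $v$ in \eqref{e.step} satisfy
\begin{equation}\label{e.identity}
v^2-\bar\alpha|v|^2=zu^2+\bar\alpha|u|^2.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $v$ gives $\rho(v-\bar\alpha\bar v)=(1-|\alpha|^2)wu$, that is,
$v-\bar\alpha\bar v=\rho wu$. Hence both sides of \eqref{e.identity} equal
$\rho v\cdot wu$.
\end{proof}

\begin{theorem}\label{t.growth}
Let $a\in(0,1)$ and $z\in R_a$. Choose $\lambda>1$ with
\begin{equation}\label{e.lambda}
|z-\lambda^2|\le a(1+\lambda^2);
\end{equation}
for instance, $\lambda^2=1+2a-|z-1|$ will do. Then for all $n\ge1$ and all
$\alpha_1,\dots,\alpha_n\in\D$ with $\Re\alpha_j\ge a$,
\[
\|A(\alpha_n,z)\cdots A(\alpha_1,z)\|\ge\lambda^n.
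\]
\end{theorem}

\begin{proof}
The suggested $\lambda$ is admissible because
$|z-\lambda^2|\le|z-1|+\lambda^2-1=2a$. Put $Q(u)=\Re(u^2)-a|u|^2$. If
$\Re\alpha\ge a$, then the real part of \eqref{e.identity}, followed by
\eqref{e.lambda}, gives
\begin{align*}
Q(v)&\ge\Re(zu^2)+a|u|^2\\
&=\lambda^2Q(u)+\Re\big((z-\lambda^2)u^2\big)+a(1+\lambda^2)|u|^2
\;\ge\;\lambda^2Q(u).
\end{align*}
Iterate \eqref{e.step} from $u_0=1$. The product maps $(1,-1)^\top$ to
$w^n(u_n,-\bar u_n)^\top$, so its norm is at least $|u_n|$, and
\[
(1-a)|u_n|^2\ge Q(u_n)\ge\lambda^{2n}Q(1)=(1-a)\lambda^{2n}.\qedhere
\]
\end{proof}

\begin{remark}\label{r.sharp}
The theorem is sharp. Write $z=e^{i\theta}$ with $|\theta|<2\arcsin a$. Since
$|z-\lambda^2|^2=(1+\lambda^2)^2-4\lambda^2\cos^2(\theta/2)$, condition
\eqref{e.lambda} is equivalent to
\[
\lambda+\lambda^{-1}\le\frac{2\cos(\theta/2)}{\sqrt{1-a^2}}.
\]
The right-hand side is the trace of $e^{-i\theta/2}A(a,z)$, a matrix of
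determinant $1$. The largest admissible $\lambda$ is therefore the spectral radius
of $A(a,z)$, namely
\[
\lambda_a(z)=\frac{\cos(\theta/2)+\sqrt{a^2-\sin^2(\theta/2)}}{\sqrt{1-a^2}}.
\]
By the spectral radius formula, the constant sequence $\alpha_j=a$ rules out any
bound $C\lambda^n$ with $C>0$ and $\lambda>\lambda_a(z)$.
\end{remark}

\begin{remark}\label{r.quantifiers}
In the wording of \cite[Theorem~2.3]{DFLY}, the constants in the bound
$C\lambda^n$ are chosen before $z\in R_a$. Read literally, this is impossible,
because $\lambda_a(z)\to1$ at the endpoints of $R_a$. The proof in \cite{DFLY}
produces a rate that depends on $z$, and this is the form in which the result is
used there (see \cite[Theorem~3.1]{DFLY}). Theorem~\ref{t.growth} provides all
the uniformity that is available: $C=1$ works on the whole arc, and a single
$\lambda>1$ works on each compact subarc.
\end{remark}

\section{The Spectrum of Extended CMV Matrices with Random Coefficients}
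\label{s.cmv}

We first restate Theorem~\ref{t.growth} in dynamical terms. Let $a\in(0,1)$, let
$K$ be a compact subset of $\{\alpha\in\D:\Re\alpha\ge a\}$, and let $T$ be the
shift $(T\omega)_n=\omega_{n+1}$. The Szeg\H{o} cocycle over $K^\Z$ has iterates
$A_z^0(\omega)=I$ and, for $n\ge1$,
\[
A_z^n(\omega)=A(\omega_{n-1},z)\cdots A(\omega_0,z),\qquad
A_z^{-n}(\omega)=A_z^n(T^{-n}\omega)^{-1}.
\]

\begin{coro}\label{c.uh}
For $z\in R_a$ the Szeg\H{o} cocycle is uniformly hyperbolic:
$\|A_z^n(\omega)\|\ge\lambda_a(z)^{|n|}$ for all $n\in\Z$ and $\omega\in K^\Z$.
\end{coro}

\begin{proof}
A $2\times2$ matrix whose determinant has modulus one has the same norm as its
inverse. Now apply Theorem~\ref{t.growth} and Remark~\ref{r.sharp}.
\end{proof}

For any continuous cocycle of such matrices over a homeomorphism of a compact
metric space, uniform exponential growth is equivalent to the existence of a
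continuous invariant splitting into an exponentially contracted and an
exponentially expanded line. It is also equivalent to the absence of a unit vector
whose two-sided orbit stays in the closed unit ball \cite{DFLY2}. So
Corollary~\ref{c.uh} gives all three forms of \cite[Theorem~3.1]{DFLY}. We will not
need these equivalences.

The spectral gap can be obtained directly from an operator counterpart of
\eqref{e.identity}, in which $\rho$ again drops out. We use the following
consequence of the spectral theorem: for a unitary operator $U$,
\begin{equation}\label{e.dist}
\dist(z,\sigma(U))=\inf_{\|\psi\|=1}\|(U-z)\psi\|.
\end{equation}

\begin{lemma}\label{l.gap}
Let $a\in[0,1)$ and $\omega\in\D^\Z$. If $\Re\omega_n\ge a$ for all $n$, then
$\sigma(\E_\omega)\cap R_a=\emptyset$.
\end{lemma}

\begin{proof}
For $x,y\in\C$,
\[
\Re\left[(\bar x,-\bar y)\,\Theta(\alpha)\begin{pmatrix}x\\y\end{pmatrix}\right]
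=(\Re\alpha)(|x|^2+|y|^2),
\]
since the term $\rho(\bar xy-\bar yx)$ is purely imaginary. Let
$(S\psi)_n=(-1)^n\psi_n$ and $\|\psi\|=1$. The blocks of $\LL^*$ are the matrices
$\Theta(\bar\omega_n)$ and begin at even sites, while the blocks of $\MM$ begin at
odd sites. Summing over blocks, we get $\Re\langle S\psi,\LL^*\psi\rangle\ge a$ and
$\Re\langle S\psi,\MM\psi\rangle\le-a$. Therefore
\[
\|(1-\E_\omega)\psi\|=\|(\LL^*-\MM)\psi\|
\ge\Re\langle S\psi,(\LL^*-\MM)\psi\rangle\ge2a,
\]
and $\dist(1,\sigma(\E_\omega))\ge2a$ by \eqref{e.dist}.
\end{proof}

The next statement contains Theorem~\ref{t.introspec}. The support of $\nu$ need
not be compact in $\D$.

\begin{theorem}\label{t.spectrum}
Let $\nu$ be a probability measure on $\D$ and $a\in[0,1)$. Suppose that
$a\in\supp\nu$ and that $\Re\alpha\ge a$ for all $\alpha\in\supp\nu$. Then
$\sigma(\E_\omega)=\partial\D\setminus R_a$ for $\nu^\Z$-almost every $\omega$.
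\end{theorem}

\begin{proof}
Lemma~\ref{l.gap} gives the inclusion ``$\subseteq$''. For the other inclusion we
make the usual comparison with the matrix $\E_a$ whose coefficients all equal $a$.
The Fourier transform of $j\mapsto(\psi_{2j},\psi_{2j+1})$ turns $\E_a$ into
multiplication by
\[
\begin{pmatrix}a&\rho\\ \rho&-a\end{pmatrix}
\begin{pmatrix}-a&\rho e^{-ik}\\ \rho e^{ik}&a\end{pmatrix},
\qquad k\in[0,2\pi],\quad\rho=\sqrt{1-a^2}.
\]
This unitary matrix has determinant $1$ and eigenvalues $e^{\pm i\theta}$, where
$\cos\theta=\rho^2\cos k-a^2$. As $k$ varies, $\cos\theta$ fills $[-1,1-2a^2]$.
Hence $\sigma(\E_a)=\partial\D\setminus R_a$.

For each $m\ge1$, the events
\[
\{\omega:|\omega_{n+j}-a|<1/m\text{ for all }|j|\le m\},\qquad n\in(2m+2)\Z,
\]
are independent and have the same positive probability. Almost surely, then, for
every $m$ one of them occurs, say with $n=n_m$. The operators $\E_{T^{n_m}\omega}$
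are unitarily equivalent to $\E_\omega$ because $n_m$ is even. They converge
strongly to $\E_a$ because they are five-diagonal unitaries that converge
entrywise. By \eqref{e.dist}, every unit vector $\psi$ satisfies
\[
\|(\E_a-z)\psi\|=\lim_{m\to\infty}\|(\E_{T^{n_m}\omega}-z)\psi\|
\ge\dist(z,\sigma(\E_\omega)).
\]
Taking the infimum over $\psi$ shows that $\sigma(\E_a)\subseteq\sigma(\E_\omega)$.
\end{proof}

\section{The Zeros of the Ising Partition Function}\label{s.ising}

We return to the setting of Theorem~\ref{t.introising}. Put
$\alpha_j=e^{-2J_j/k_B\tau}\in[a,1)$ and $\rho_j=(1-\alpha_j^2)^{1/2}$, and label
the rows and columns of $2\times2$ matrices by $+1,-1$, in that order. The weight
\[
\exp\big((J_j\sigma_j\sigma_{j+1}+H\sigma_j)/k_B\tau\big)
\]
equals $\rho_j\alpha_j^{-1/2}h^{-1/2}$ times the $(\sigma_{j+1},\sigma_j)$ entry of
$A(\alpha_j,h)$, up to a minus sign when $\sigma_j\ne\sigma_{j+1}$. A configuration
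on a ring has an even number of sign changes, so these signs cancel. We recover the
formula of \cite{DMY}:
\begin{equation}\label{e.trace}
Z^{(N)}_\tau=h^{-N/2}\Big(\prod_{j=1}^N\rho_j\alpha_j^{-1/2}\Big)\Tr P,
\qquad P=A(\alpha_N,h)\cdots A(\alpha_1,h).
\end{equation}

\begin{theorem}\label{t.ising}
For every $N\ge1$, all zeros of $Z^{(N)}_\tau$ lie in $\partial\D\setminus R_a$.
\end{theorem}

\begin{proof}
Suppose $\Tr P=0$. Since $\det P=h^N$, the Cayley--Hamilton theorem gives
$P^2=-h^NI$. Note that $P^2$ is a product of $2N$ matrices $A(\alpha_j,h)$.

We first show that $|h|=1$. If $(x',y')^\top=A(\alpha_j,h)(x,y)^\top$, then
\[
|y'|^2-|x'|^2=|y|^2-|hx|^2=\big(|y|^2-|x|^2\big)+(1-|h|^2)|x|^2.
\]
Apply the $2N$ factors one at a time to $(x_0,y_0)=(0,1)$, and call the results
$(x_k,y_k)$. The last of these is $(0,-h^N)$, so
\[
|h|^{2N}-1=(1-|h|^2)\sum_{k=0}^{2N-1}|x_k|^2.
\]
Comparing signs forces $|h|=1$. Consequently $\|P^2\|=1$, and
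Theorem~\ref{t.growth} shows that $h\notin R_a$.
\end{proof}

Every point of $\partial\D\setminus R_a$ is at distance at least $2a$ from $1$, so
Theorem~\ref{t.introising} follows.

\end{document}
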